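\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{clm}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Path}{\operatorname{Path}}

\title[The Casson--Walker invariant and the geometric genus]{The Casson--Walker invariant bounds the geometric genus of the universal abelian cover}
\author{Claude}
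\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N\'emethi and Nicolaescu conjectured that the normalized Seiberg--Witten invariant of a rational homology sphere link is an upper bound for the geometric genus. Superisolated singularities are counterexamples. We prove that the inequality is true after summation over all spin$^c$ structures, for every singularity which has a blow-up with irreducible exceptional curve. In this class the Casson--Walker invariant therefore bounds the geometric genus of the universal abelian cover, and for integral homology sphere links the conjectured inequality holds as it was stated. The class contains every analytic structure on a negative surgery along a connected sum of algebraic knots. As an application we determine the maximal geometric genus of topological types for which the bound from lattice cohomology is not sharp. The proof counts zeros of theta functions of rational cuspidal curves.
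\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $(X,0)$ be a complex normal surface singularity whose link $M$ is a rational homology sphere, and let $(Y,0)$ be its universal abelian cover. The group $H=H_1(M,\Z)$ indexes two families of integers. The equivariant geometric genera $p_g(X)_h$ are analytic invariants, with $p_g(X)_0=p_g(X)$ and with sum $p_g(Y)$. The normalized Seiberg--Witten invariants $\fs_h(M)$ are topological. In this paper we prove an inequality between the sums of the two families.

Their comparison goes back to the Casson Invariant Conjecture of Neumann and Wahl \cite{NW90}. N\'emethi and Nicolaescu \cite{NN} extended it to rational homology spheres, and conjectured in addition that
\begin{equation}\label{eq:NN}
p_g(X)\le \fs_0(M)
\end{equation}
for \emph{every} analytic structure. This holds for almost rational graphs \cite{N05,N08}. For splice quotients one even has $p_g(X)_h=\fs_h(M)$ for all $h$ \cite{NO09,BrN,N12}. However, \eqref{eq:NN} fails for some superisolated singularities, whose links are surgeries along connected sums of algebraic knots \cite{LMN}.

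The role of a general upper bound then passed to the path lattice cohomology \cite{N08,NS}. That bound is not optimal. N\'emethi and Okuma \cite{NO17} showed this for one particular graph, and posed the problem of finding the maximal geometric genus of a topological type.

The starting point of this paper is the work of Bodn\'ar and N\'emethi \cite{BoN}. They proved that for the above surgery manifolds the sum $\sum_h\fs_h(M)$ is the canonical normalized Seiberg--Witten invariant of the link of $Y$, when that link is a rational homology sphere. They also pointed out that no prediction for $p_g(Y)$ was available for superisolated singularities. Their comparison with $p_g(Y)$ covers the case of one cusp, where the inequality holds term by term.

We show that the sum is an upper bound for $p_g(Y)$ with any number of cusps, and far beyond surgery manifolds. So in the known counterexamples to \eqref{eq:NN}, the excess in the canonical spin$^c$ structure is always paid for in the other ones.

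The proof combines the surgery formulae for Seiberg--Witten invariants \cite{BrN,LNN} with Okuma's additivity of the geometric genus \cite{Ok}. The new step concerns the powers of the conormal bundle of a rational cuspidal curve. Lattice cohomology bounds the cohomology of each power separately. We observe instead that the special powers are all roots of one polynomial, a theta function, and that the degree of this polynomial is a term of the Casson--Walker invariant.

\subsection{Notations}
Let $\pi:\tX\to X$ be a good resolution with nonempty exceptional curve $E=\bigcup_{v\in\mathcal V}E_v$. Its graph $G$ is a tree and all $E_v$ are rational. We write $\delta_v$ for the valency of $v$. We allow $X$ to be smooth, and all spaces of sections are spaces of germs along $E$.

Let $L=\Z\langle E_v\rangle_v$ be the lattice with its negative definite form $(\,,)$, and let $L'$ be its dual, so that $H=L'/L$. The cycles $E_v^*\in L'$ are defined by $(E_v^*,E_u)=-\delta_{uv}$. We write $l'_v$ for the $E_v$--coefficient of $l'\in L'$. The representative of $h\in H$ with all coefficients in $[0,1)$ is $r_h$. Let $k_G$ be the canonical cycle and put $\chi(l')=-(l',l'+k_G)/2$.

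With the sign conventions of \cite{BoN}, set
\[
\fs_{l'}(G)=\mathfrak{sw}_{[l']*\sigma_{\rm can}}(M)-\frac{(k_G+2l')^2+\#\mathcal V}{8},
\qquad \fs_h(M)=\fs_{r_h}(G).
\]
The sum of the Seiberg--Witten invariants over all spin$^c$ structures is $-\lambda(M)$, where $\lambda$ is the Casson--Walker invariant in Lescop's normalization; see \cite{NN}.

\begin{defn}
We call $(X,0)$ \emph{one-fibered} if the normalized blow-up of some $\mathfrak m$--primary ideal of $\cO_{X,0}$ has irreducible exceptional curve.
\end{defn}

\begin{theorem}\label{thm:main0}
Let $(X,0)$ be a one-fibered normal surface singularity whose link $M$ is a rational homology sphere, and let $(Y,0)$ be its universal abelian cover. Then
\[
p_g(Y)\ \le\ \sum_{h\in H}\fs_h(M)\ =\ -\lambda(M)-\sum_{h\in H}\frac{(k_G+2r_h)^2+\#\mathcal V}{8}.
\]
In particular, if $M$ is an integral homology sphere, then \eqref{eq:NN} holds.

A singularity with rational homology sphere link is one-fibered in each of the following cases:
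\begin{enumerate}
\item[(a)] some good resolution graph has a vertex $v$ such that all components of $G\setminus v$ are rational graphs;
\item[(b)] some function on $(X,0)$ has an irreducible, not necessarily reduced, zero set;
\item[(c)] the projectivized tangent cone is irreducible and generically reduced.
\end{enumerate}
\end{theorem}

Condition (a) is topological, so under (a) the bound holds for all analytic structures. It covers the almost rational graphs and the surgery manifolds of \cite{BoN}. Conditions (b) and (c) put no restriction on the number of nodes. Splice quotients satisfy (b) and give equality. We assume neither that $X$ is $\mathbb Q$--Gorenstein nor that the link of $Y$ is a rational homology sphere.

We have not been able to remove the assumption that $X$ is one-fibered; see Remark \ref{rem:open}.

\section{Preliminaries}

\subsection{Natural line bundles}\label{ss:nat}
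The first Chern class maps $\Pic(\tX)$ onto $L'$, and its kernel is the vector space $H^1(\cO_{\tX})$. Hence $\Pic(\tX)$ is torsion free. For each $l'\in L'$ there is a unique line bundle $\cO(l')$ such that $\cO(l')^{\otimes k}=\cO_{\tX}(kl')$ whenever $kl'\in L$. These bundles are called \emph{natural}. By \cite{N07,Ok},
\[
p_g(X)_h=h^1(\cO(-r_h)),\qquad p_g(Y)=\sum_h p_g(X)_h .
\]

Let $A_h$ be the space of sections of $\cO(-r_h)$ on $\tX\setminus E$. We have products $A_h\times A_{h'}\to A_{h+h'}$. For $0\neq f\in A_h$ the power $f^{|H|}$ is a holomorphic function on $X$, by normality. Put $\ord_v f=\ord_{E_v}(f^{|H|})/|H|$. This number is nonnegative and is congruent to $(r_h)_v$ modulo $\Z$. Therefore, for $[l']=h$,
\begin{equation}\label{eq:ext}
H^0(\cO(-l'))=\{f\in A_h:\ \ord_v f\ge l'_v\text{ for all }v\},
\qquad H^0(\cO(-r_h))=A_h .
\end{equation}
Define
\[
\fp_{l'}(X)=h^1(\cO(-l'))+\dim A_h/H^0(\cO(-l')).
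\]
The long exact sequence of $\cO(-l'-E_u)\subset\cO(-l')$ gives
\begin{equation}\label{eq:step}
\fp_{l'+E_u}(X)-\fp_{l'}(X)=1-(l',E_u)=\fs_{l'+E_u}(G)-\fs_{l'}(G).
\end{equation}
So $\fs_{l'}(G)-\fp_{l'}(X)$ depends only on $h=[l']$. We denote it by $\epsilon_h(X)$, and its mean by $e(X)$:
\[
\epsilon_h(X)=\fs_h(M)-p_g(X)_h,\qquad e(X)=\frac1{|H|}\sum_{h\in H}\epsilon_h(X).
\]
The inequality of Theorem \ref{thm:main0} says that $e(X)\ge0$.

\subsection{Cartier vertices}\label{ss:cartier}
Fix a vertex $v$. Let $G_1,\dots,G_\nu$ be the components of $G\setminus v$, so $\nu=\delta_v$, and let $v_i\in G_i$ be the neighbour of $v$. Let $\tX_i$ be a small neighbourhood of the curves of $G_i$. It is a good resolution of a germ $X_i$, and $D_i=E_v\cap\tX_i$ is a disc transversal to $E_{v_i}$.

The objects attached to $G_i$ are denoted by $L_i$, $L_i'$, $H_i$ and $E_u^{*,i}$. The map $R_i:L'\to L_i'$ is dual to the inclusion $L_i\subset L$. Put
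\[
m=(E_v^*)_v,\qquad m_i=(E_{v_i}^{*,i})_{v_i}.
\]
The cycle $E_v+\sum_iE_{v_i}^{*,i}$ is orthogonal to all $E_u$ with $u\ne v$. Hence $E_v^*=m(E_v+\sum_iE_{v_i}^{*,i})$. Pairing with $l'\in L'$ gives
\begin{equation}\label{eq:coeff}
l'_v=m\Big(-(l',E_v)+\sum_i(R_il')_{v_i}\Big).
\end{equation}

\begin{defn}
The vertex $v$ is \emph{Cartier} if $\cO(-E_v^*)$ is trivial on each $\tX_i$.
\end{defn}

Let $\rho:\tX\to X_v$ contract all exceptional curves except $E_v$. If $v$ is Cartier, then $\cO(-E_v^*)=\rho^*\mathcal L$ for a line bundle $\mathcal L$. It has degree one on the irreducible exceptional curve of $X_v\to X$, so it is relatively ample.

\begin{lemma}\label{lem:exist}
The germ $X$ is one-fibered if and only if some good resolution has a Cartier vertex. This is so in cases {\rm (a)}, {\rm (b)} and {\rm (c)} of Theorem \ref{thm:main0}.
\end{lemma}

\begin{proof}
Let $I$ be an ideal as in the definition, and choose $\tX$ such that $I\cO_{\tX}$ is invertible. Then $I\cO_{\tX}=\cO(-kE_v^*)$ for some $v$ and some $k>0$. This bundle is generated by global sections and has degree zero on the curves of $G_i$, so it is trivial on $\tX_i$. As $\Pic(\tX_i)$ is torsion free, $v$ is Cartier. Conversely, if $v$ is Cartier, then $X_v$ is the blow-up of the ideal $H^0(\mathcal L^k)$ for large and divisible $k$.

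In case (a) we have $H^1(\cO_{\tX_i})=0$, so a line bundle on $\tX_i$ with zero Chern class is trivial. In case (b), take an embedded resolution of the zero set. The divisor of the function is $k(D+E_v^*)$ for a disc $D$ transversal to some $E_v$, so the function trivializes $\cO(-kE_v^*)$ on each $\tX_i$. In case (c), the local ring of the blow-up of $\mathfrak m$ at the generic point of its exceptional curve has principal maximal ideal. It is therefore normal, and the exceptional curve stays irreducible after normalization.
\end{proof}

\begin{lemma}\label{lem:restr}
Let $v$ be Cartier. Then for each $i$:
\begin{enumerate}
\item $\cO_{\tX_i}(D_i)$ is the natural line bundle $\cO_{\tX_i}(-E_{v_i}^{*,i})$;
\item $\cO(l')|_{\tX_i}\cong\cO_{\tX_i}(R_il')$ for every $l'\in L'$;
\item $v_i$ is a Cartier vertex of $\tX_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $kE_v^*\in L$, the restriction of this divisor to $\tX_i$ is $km(D_i+E_{v_i}^{*,i})$, and it is principal. This gives (1). For $l\in L$, the restriction of $l$ is the sum of $l_vD_i$ and an exceptional divisor, so $\cO(l)|_{\tX_i}$ is natural by (1). A root of a natural line bundle is natural, which gives (2). The section of $\cO_{\tX_i}(D_i)$ with divisor $D_i$ has no zeros near the curves of $G_i\setminus v_i$, which gives (3).
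\end{proof}

\subsection{Poincar\'e series}\label{ss:series}
Keep a Cartier vertex $v$ fixed. The group $\Lambda=L'/\bigoplus_iL_i$ is identified, through $l'\mapsto([l'],l'_v)$, with the set of pairs $(h,x)$ where $x\in(r_h)_v+\Z$. It maps onto $H$, and through $R_i$ it maps onto each $H_i$.

For $b=(b_1,\dots,b_\nu)\in\prod_iH_i$ and $n\in\Z$, let $l'(b,n)$ be the element of $L'$ with
\[
R_i\,l'(b,n)=r_{b_i}\ \text{ for all }i,\qquad -(l'(b,n),E_v)=n .
\]
These elements represent each class of $\Lambda$ exactly once, and $l'(b,n)=l'(b,0)+nE_v^*$.

Put $A_h^{\ge x}=\{f\in A_h:\ord_vf\ge x\}$. If $l'(b,n)$ represents $(h,x)$, then
\begin{equation}\label{eq:sections}
H^0(\cO(-l'(b,n)))=A_h^{\ge x}.
\end{equation}
Indeed, an element of $A_h^{\ge x}$ is a holomorphic section of this bundle away from the curves of the $G_i$. It extends across them by Lemma \ref{lem:restr}(2) and by \eqref{eq:ext} applied to $X_i$.

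The \emph{analytic series} of $v$ is
\[
P_v(t)=\sum_{(h,x)\in\Lambda}a(h,x)e^{-tx},\qquad a(h,x)=\dim A_h^{\ge x}/A_h^{\ge x+1}.
\]
Restriction to $E_v$ shows that $a(h,x)\le\max(0,n+1)$, so the series converges for real $t>0$.

For the topological counterpart, expand
\[
\prod_u(1-\mathbf t^{E_u^*})^{\delta_u-2}=\sum_{l'} z(l')\mathbf t^{l'},
\]
and let $z(h,x)$ be the sum of the $z(l')$ with $[l']=h$ and $l'_v=x$. The \emph{topological series} is
\[
Z_v(t)=\sum_{(h,x)\in\Lambda}z(h,x)e^{-tx}=\prod_u\big(1-e^{-t(E_u^*)_v}\big)^{\delta_u-2}.
\]
Since $\sum_u(\delta_u-2)=-2$, we have $Z_v(t)\sim ct^{-2}$ as $t\to0$, with $c>0$.

We write $P^i$ and $Z^i$ for the two series of the vertex $v_i$ of $\tX_i$. By \eqref{eq:coeff}, $(E_u^*)_v=m(E_u^{*,i})_{v_i}$ for $u\in G_i$. The valency of $v_i$ is larger by one in $G$ than in $G_i$. Hence
\begin{equation}\label{eq:Zprod}
Z_v(t)=(1-e^{-mt})^{\nu-2}\prod_{i=1}^\nu(1-e^{-m_imt})\,Z^i(mt).
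\end{equation}

We use one theorem on Seiberg--Witten invariants. It is the surgery formula for counting functions of L\'aszl\'o, Nagy and N\'emethi \cite[\S3]{LNN}, combined with the main formula of \cite{N11}. (Those papers use the opposite signs for $\mathfrak{sw}$ and for the action of $H$.)

\begin{theorem}[\cite{LNN,N11}]\label{thm:LNN}
Let $l'=\sum_uc_uE_u^*\in L'$ with all $c_u$ sufficiently large, and put $h=[l']$ and $x=l'_v$. Then
\begin{equation}\label{eq:top}
\sum_{y<x}z(h,y)=\fs_{l'}(G)-\sum_i\fs_{R_il'}(G_i).
\end{equation}
\end{theorem}

By \eqref{eq:step}, neither side of \eqref{eq:top} changes when an element of $\bigoplus_iL_i$ is added to $l'$. For each of the finitely many $b$, we can add such an element to $l'(b,0)$ so that all $c_u$ with $u\ne v$ become large. Hence \eqref{eq:top} holds for $l'=l'(b,n)$ whenever $n$ is large.

Finally we attach a series to each disc $D_i$. Let $\tau$ be a coordinate on $D_i$ centred at $D_i\cap E_{v_i}$. For $\beta\in H_i$, trivialize $\cO_{\tX_i}(-r_\beta)$ along $D_i$, and let $W_\beta\subset\C\{\tau\}$ be the space of restrictions of its sections.

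This space is nonzero, because the direct image of the bundle on $X_i$ is coherent and is invertible off the origin. It is a module over the local ring of the image of $D_i$ in $X_i$, and that ring contains its conductor. So $W_\beta$ contains a power of the maximal ideal of $\C\{\tau\}$. Let $\Gamma_\beta\subset\Z_{\ge0}$ be the set of orders of the nonzero elements of $W_\beta$, put $y_\beta=(r_\beta)_{v_i}$, and define
\[
P_{D_i}(t)=\sum_{\beta\in H_i}\ \sum_{\gamma\in\Gamma_\beta}e^{-t(y_\beta+\gamma)}.
\]

\section{The upper bound}

\subsection{Proof of the main theorem}
By Lemma \ref{lem:exist}, Theorem \ref{thm:main0} follows from the next statement, which is the form suited to induction. Throughout, $t$ is real and tends to $0$ from above.

\begin{theorem}\label{thm:main}
If $v$ is a Cartier vertex, then
\[
P_v(t)\le Z_v(t)+o(1)\qquad\text{and}\qquad e(X)\ \ge\ \sum_{i=1}^\nu e(X_i)\ \ge\ 0 .
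\]
\end{theorem}

The proof rests on three lemmas. In each of them $v$ is Cartier.

\begin{lemma}\label{lem:limit}
$\displaystyle\lim_{t\to0}\big(Z_v(t)-P_v(t)\big)=|H|\Big(e(X)-\sum_ie(X_i)\Big)$.
\end{lemma}

\begin{lemma}\label{lem:cut}
$P_{D_i}(t)\le(1-e^{-m_it})\,P^i(t)$ for all $t>0$.
\end{lemma}

\begin{lemma}\label{lem:wall}
$\displaystyle P_v(t)\le(1-e^{-mt})^{\nu-2}\prod_{i=1}^\nu P_{D_i}(mt)+o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We argue by induction on $\#\mathcal V$. The argument includes the initial case $\nu=0$, in which the sums and products over $i$ are empty.

By Lemma \ref{lem:restr}(3) the theorem applies to $(\tX_i,v_i)$. So $e(X_i)\ge0$ and $P^i\le Z^i+o(1)$. As $Z^i$ has a double pole with positive leading coefficient, the last inequality reads $P^i(t)\le Z^i(t)(1+o(t^2))$. Lemma \ref{lem:cut} now gives
\[
0\le P_{D_i}(mt)\le(1-e^{-m_imt})\,Z^i(mt)\,(1+o(t^2)).
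\]
Multiply these inequalities and use Lemma \ref{lem:wall} and \eqref{eq:Zprod}. We obtain
\[
P_v(t)\le Z_v(t)(1+o(t^2))+o(1)=Z_v(t)+o(1).
\]
By Lemma \ref{lem:limit} this means that $e(X)\ge\sum_ie(X_i)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
We first prove the analytic analogue of \eqref{eq:top}, which is a form of Okuma's additivity formula \cite{Ok}. Let $l'=l'(b,n)$ represent $(h,x)$, and put $\mathcal M_b=\rho_*\cO(-l'(b,0))$. The Leray spectral sequence, the projection formula and Lemma \ref{lem:restr}(2) give
\[
h^1(\cO(-l'))=h^1(X_v,\mathcal M_b\otimes\mathcal L^n)+\sum_ip_g(X_i)_{b_i}.
\]
The first term on the right vanishes for large $n$, since $\mathcal L$ is relatively ample. By \eqref{eq:sections}, for large $n$ we get
\[
\sum_{y<x}a(h,y)=\dim A_h/A_h^{\ge x}=\fp_{l'}(X)-\sum_i\fp_{R_il'}(X_i).
\]
Subtract this from \eqref{eq:top}. For all $(h,x)\in\Lambda$ with $x$ large, and with image $b_i$ in $H_i$, we find
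\begin{equation}\label{eq:diff}
\sum_{y<x}\big(z(h,y)-a(h,y)\big)=\epsilon_h(X)-\sum_i\epsilon_{b_i}(X_i).
\end{equation}

Now multiply by $e^{-tx}$ and sum over all $(h,x)$ with $x\ge0$. The left hand side becomes $(Z_v(t)-P_v(t))/(e^t-1)$. The finitely many pairs for which \eqref{eq:diff} fails contribute $O(1)$.

For the right hand side, note that the sum of $e^{-tx}$ over all these pairs is $|H|/t+O(1)$. The cosets of a finite index subgroup of $\Lambda$ are translates of each other, so their contributions to this sum agree up to $O(1)$. Apply this to the kernels of the surjections $\Lambda\to H$ and $\Lambda\to H_i$. The result is
\[
\frac{Z_v(t)-P_v(t)}{e^t-1}=\frac{|H|}{t}\Big(e(X)-\sum_ie(X_i)\Big)+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
In this proof the spaces $A_\beta$, for $\beta\in H_i$, are those of $X_i$, and they are filtered by $\ord_{v_i}$. Let $\beta_0=[E_{v_i}^{*,i}]$. By Lemma \ref{lem:restr}(1) there is an element $\phi\in A_{\beta_0}$ which vanishes on $D_i$ and has $\ord_{v_i}\phi=m_i$. For real $y$ put
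\[
N_\beta(y)=\dim A_\beta/A_\beta^{\ge y},\qquad C_\beta(y)=\#\{\gamma\in\Gamma_\beta:\ y_\beta+\gamma<y\}.
\]

Restrict sections to $D_i$, and divide $W_\beta$ by the elements of order at least $y-y_\beta$. This maps $A_\beta$ onto a space of dimension $C_\beta(y)$. The kernel contains both $A_\beta^{\ge y}$ and $\phi A_{\beta-\beta_0}$. Since $\ord_{v_i}$ is additive on products, the image of $\phi A_{\beta-\beta_0}$ in $A_\beta/A_\beta^{\ge y}$ has dimension $N_{\beta-\beta_0}(y-m_i)$. Hence
\[
C_\beta(y)\le N_\beta(y)-N_{\beta-\beta_0}(y-m_i).
\]
Sum over $\beta$ and integrate over the real line against $te^{-ty}\,dy$. The three terms become $P_{D_i}(t)$, $P^i(t)$ and $e^{-m_it}P^i(t)$.
\end{proof}

The last lemma is the heart of the proof. We isolate its content as a statement about polynomials in one variable.

\begin{clm}\label{cl:theta}
Let $\tau_1,\dots,\tau_\nu\in\C$ be distinct. For each $i$, let $u_i$ be a unit of $\C\{\tau-\tau_i\}$, and let $W_i$ be a linear subspace of this ring which contains a power of the maximal ideal. Let $\Gamma_i$ be the set of orders of the nonzero elements of $W_i$, and call the elements of $\Z_{\ge0}\setminus\Gamma_i$ gaps. Let $g_i$ be the number of gaps, and put
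\[
g=\sum_ig_i,\qquad N_i=\sum_{\gamma\text{ a gap of }\Gamma_i}\gamma\ -\ \binom{g_i}{2}.
\]
For $n\in\Z$ let $V_n$ be the space of polynomials $f$ with $\deg f\le n$ such that $f\in u_i^nW_i$ for all $i$. Then the numbers $d_n=\dim V_n-\max(0,n+1-g)$ are nonnegative, and
\[
\sum_{n\in\Z}d_n\ \le\ \sum_{i=1}^\nu N_i .
\]
\end{clm}

\begin{proof}
Write $[f]_j$ for the $j$th Taylor coefficient of $f$ at $\tau_i$. By Gaussian elimination, $W_i$ is the common kernel of $g_i$ linear forms $\ell_{i,\gamma}$, one for each gap $\gamma$, of the shape
\[
\ell_{i,\gamma}(f)=[f]_\gamma+\text{a linear combination of the }[f]_j\text{ with }j<\gamma .
\]
So $V_n$ is defined by $g$ linear conditions, and $d_n\ge0$. If $g=0$, all $d_n$ vanish. Assume $g>0$.

Choose $c\in\C$ different from all $\tau_i$. Near $\tau_i$ write $(\tau-c)/u_i=\kappa_i\exp(\varphi_i)$, where $\kappa_i\in\C^*$ and $\varphi_i(\tau_i)=0$. Consider the $g\times g$ matrix
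\[
\Theta(\xi)=\Big(\ell_{i,\gamma}\big(e^{(\xi+1)\varphi_i}\,u_i\,(\tau-c)^{-k}\big)\Big),
\]
whose rows are indexed by the pairs $(i,\gamma)$ and whose columns are indexed by $k=1,\dots,g$. Its entries are polynomials in $\xi$. We prove three facts about $\theta=\det\Theta$.

\smallskip
\emph{The degree of $\theta$ is at most $\sum_iN_i$.} The $j$th Taylor coefficient of $e^{(\xi+1)\varphi_i}$ has degree at most $j$ in $\xi$. So the row $(i,\gamma)$ has the form $\sum_{j\le\gamma}q_{i,\gamma,j}(\xi)\,\mathbf e_{i,j}$, where $\deg q_{i,\gamma,j}\le\gamma-j$ and
\[
\mathbf e_{i,j}=\big([u_i(\tau-c)^{-k}]_j\big)_{k=1}^g
\]
is a constant row. Expand the determinant by multilinearity. In a nonzero term, the $g_i$ rows belonging to $\tau_i$ use distinct indices $j\ge0$, whose sum is at least $\binom{g_i}{2}$. These rows therefore contribute at most $N_i$ to the degree.

\smallskip
\emph{For general $c$, the polynomial $\theta$ is not zero.} Put $w_{i,\gamma}(c)=\ell_{i,\gamma}(u_i/(\tau-c))$. This is a rational function of $c$. Its only pole is at $\tau_i$, and has order exactly $\gamma+1$. Hence the $g$ functions $w_{i,\gamma}$ are linearly independent. The entries of $\Theta(-1)$ are $w_{i,\gamma}^{(k-1)}(c)/(k-1)!$. So $\theta(-1)$ is a nonzero multiple of their Wronskian, which does not vanish for general $c$. We fix such a $c$.

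\smallskip
\emph{At each integer $n$, the polynomial $\theta$ vanishes to order at least $d_n$.} Let $B_n$ be the span of the functions $(\tau-c)^{n+1-k}$ for $k=1,\dots,g$. Since
\[
e^{(n+1)\varphi_i}\,u_i\,(\tau-c)^{-k}=\kappa_i^{-n-1}\,u_i^{-n}\,(\tau-c)^{n+1-k},
\]
the kernel of $\Theta(n)$ is the space of those $f\in B_n$ which lie in $u_i^nW_i$ for all $i$. If $n\le g-1$, then $B_n$ contains all polynomials of degree at most $n$, so the kernel contains $V_n$. If $n\ge g-1$, then $B_n$ is a subspace of codimension $n+1-g$ in the space of these polynomials, and the kernel is $V_n\cap B_n$. In both cases the kernel has dimension at least $d_n$. The order of vanishing of a determinant is at least the corank of the matrix.

\smallskip
The three facts together prove the Claim.
\end{proof}

\begin{remark}
If the $W_i$ are the local rings of a rational cuspidal curve, then $\theta$ is the theta function of that curve, restricted to a line in its Jacobian. The fact that such theta functions are polynomials, with degree governed by the gap sequences, is known from the theory of the KP hierarchy; see \cite{SW,Wi,ACL}. What we add is the choice of the line. It contains all powers of one line bundle, each twisted to degree $g-1$.
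\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:wall}]
Fix $b\in\prod_iH_i$. Choose an affine coordinate $\tau$ on $E_v$ for which the points $E_v\cap E_{v_i}$ have finite values $\tau_i$. On $E_v$, identify $\cO(-l'(b,0))$ with the trivial bundle and $\cO(-E_v^*)$ with $\cO(\infty)$. The sections of $\cO(-l'(b,n))$ on $E_v$ are then the polynomials of degree at most $n$.

On $\tX_i$ the bundle $\cO(-l'(b,0))$ is isomorphic to $\cO_{\tX_i}(-r_{b_i})$. So its sections restrict to a subspace $W_i\subset\C\{\tau-\tau_i\}$ with set of orders $\Gamma_i=\Gamma_{b_i}$. The bundle $\cO(-E_v^*)$ has a nowhere vanishing section on $\tX_i$, which restricts to a unit $u_i$. Hence the sections of $\cO(-l'(b,n))$ on $\tX_i$ restrict to $u_i^nW_i$.

Let $l'(b,n)$ represent $(h,x)$. By \eqref{eq:sections}, restriction to $E_v$ embeds $A_h^{\ge x}/A_h^{\ge x+1}$ into the space $V_n$ of Claim \ref{cl:theta}. Put $T=e^{-mt}$. By \eqref{eq:coeff}, we have $e^{-tx}=T^{\,n+\sum_iy_{b_i}}$. The Claim gives
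\[
\sum_n\dim V_n\,T^n\ \le\ \frac{T^g}{(1-T)^2}+\sum_iN_i .
\]

On the other hand, the polynomial
\[
\sum_{\gamma\in\Gamma_i}T^\gamma-\frac{T^{g_i}}{1-T}=\sum_{j<g_i}T^j-\sum_{\gamma\text{ a gap}}T^\gamma
\]
equals $N_i(1-T)+O((1-T)^2)$. Therefore
\[
(1-T)^{\nu-2}\prod_i\sum_{\gamma\in\Gamma_i}T^\gamma=\frac{T^g}{(1-T)^2}+\sum_iN_i+O(1-T).
\]
So the terms of $P_v(t)$ which belong to $b$ add up to at most
\[
(1-T)^{\nu-2}\prod_i\sum_{\gamma\in\Gamma_{b_i}}T^{\,y_{b_i}+\gamma}+o(1).
\]
Summing over the finitely many $b$ proves the lemma, and completes the proof of Theorem \ref{thm:main0}.
\end{proof}

\section{Surgery manifolds and lattice cohomology}

\subsection{Surgery manifolds}
Let $K=K_1\#\dots\#K_\nu$, where $K_j$ is the link of an irreducible plane curve singularity $\{f_j(x,y)=0\}$. Let $\Delta$ be the Alexander polynomial of $K$, normalized as a polynomial with $\Delta(0)=\Delta(1)=1$.

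\begin{cor}\label{cor:surgery}
Let $(X,0)$ be any normal surface singularity with link $M=S^3_{-p/q}(K)$, where $p,q>0$. Then $p_g(Y)\le\sum_h\fs_h(M)$. Moreover:
\begin{enumerate}
\item if the link $\Sigma$ of $Y$ is a rational homology sphere, then $p_g(Y)\le\fs_0(\Sigma)$;
\item if $q=1$, then
\[
p_g(Y)\le\frac{\Delta''(1)}2+\sum_{j=1}^\nu p_g(\{f_j+z^p=0\}).
\]
\end{enumerate}
\end{cor}

\begin{proof}
The manifold $M$ has a negative definite plumbing graph with a central vertex, whose complement consists of $\nu$ graphs of $S^3$ and possibly a string \cite[\S2.2]{BoN}. By \cite{Neu} this graph is obtained from the minimal good resolution graph of $X$ by blow-ups, so it is a resolution graph of $X$. We are in case (a) of Theorem \ref{thm:main0}. The two expressions for $\sum_h\fs_h(M)$ are the main theorem of \cite{BoN} and the formula of \cite[\S4.2]{BoN}.
\end{proof}

Thus $Y$ satisfies the inequality \eqref{eq:NN} of N\'emethi and Nicolaescu even when $X$ does not.

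\subsection{Comparison with the path bound}
Let $G$ be a numerically Gorenstein graph, and put $Z_K=-k_G$. The bound of \cite{N08,NS} is
\[
p_g(X)\le\Path(G)=\min\sum_j\max\{0,\chi(l_j)-\chi(l_{j+1})\}.
\]
The minimum is over the sequences from $0$ to $Z_K$ in which each step adds one $E_u$. The next statement shows that the new bound can be asymptotically half of this one.

\begin{prop}\label{prop:trefoils}
Let $K$ be the connected sum of $\nu\ge2$ trefoils $T_{2,3}$, and let $G$ be the minimal good graph of $S^3_{-1}(K)$. Every singularity with this link satisfies
\[
\binom\nu2+1\ \le\ p_g\ \le\ \binom\nu2+\nu ,
\]
while $\Path(G)\ge\nu^2$.
\end{prop}

\begin{proof}
The upper bound is Corollary \ref{cor:surgery}(2) with $\Delta=(1-t+t^2)^\nu$.

Let $u$ be the central vertex. The cycle $C=E_u^*$ is the total transform of a rational curve with $\nu$ ordinary cusps and self-intersection $-1$. So $\chi(C)=1-\nu$, and $(Z_K)_u=(k_G,C)=2\nu-1$. The lower bound follows from
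\[
p_g\ge h^1(\cO_{(\nu-1)C})\ge1-\chi((\nu-1)C)=1+\binom\nu2 .
\]

To estimate $\Path(G)$, choose $\varepsilon\in\{0,1\}$ such that $k=3\nu+\varepsilon$ is odd. Consider the auxiliary germ
\[
X'=\Big\{w^2=x^\varepsilon\prod_{j=1}^\nu(x-jz^2)^3+z^{2k+1}\Big\}.
\]
Blow it up with weights $(1,2,k)$ for $(z,x,w)$. The resulting surface is smooth. Its exceptional curve is irreducible, has self-intersection $-1$, and its singular points are $\nu$ ordinary cusps. So $X'$ has a good resolution with the same intersection matrix as $G$, except that its central curve may have positive genus.

On this resolution put $\mathfrak h(l)=\dim\cO_{X',0}/H^0(\cO(-l))$. A line bundle of degree $d$ on a smooth curve of any genus has at most $\max(0,d+1)$ independent sections. Hence, with the function $\chi$ of $G$,
\[
\mathfrak h(l+E_v)-\mathfrak h(l)\le\max\{0,\chi(l+E_v)-\chi(l)\}.
\]
Since $\chi(0)=\chi(Z_K)=0$, the total ascent of $\chi$ along a sequence equals its total descent. So $\Path(G)\ge\mathfrak h(Z_K)$. The order along the central curve is the weighted order, and there are $\nu^2$ monomials in $z$ and $x$ of weight less than $2\nu-1$. They are independent modulo the functions of higher order, so $\mathfrak h(Z_K)\ge\nu^2$.
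\end{proof}

\section{Examples and applications}

\subsection{The maximal geometric genus}
For the graphs in the next corollary, the problem of N\'emethi and Okuma is solved by the Casson invariant.

\begin{cor}\label{cor:max}
Let $G$ be the graph of an integral homology sphere $M$. Assume that $G$ satisfies the semigroup condition of \cite{NW05}, and that $G\setminus v$ has rational components for some vertex $v$. Then the maximum of $p_g$ over all singularities with link $M$ is
\[
-\lambda(M)-\frac{k_G^2+\#\mathcal V}{8}.
\]
It is attained by the singularities of splice type.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{thm:main0}(a). Singularities of splice type exist by \cite{NW05}, and they have this geometric genus by \cite{NO09}.
\end{proof}

The same argument applies to a rational homology sphere link which supports splice quotients and satisfies (a). By \cite{BrN,N12}, splice quotients then maximize $p_g(Y)$, although by \cite{LMN} they need not maximize $p_g(X)$.

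\begin{example}
The graph studied in \cite{NO17} is the case $\nu=2$ of Proposition \ref{prop:trefoils}. We recover the bound $p_g\le3$ proved there, while $\Path(G)=4$.

N\'emethi and Sigur{\dh}sson \cite{NS} consider the hypersurface $(x^3+y^2)^2+yx^5+z^{19}=0$. Its link is an integral homology sphere, and they find $p_g=\fs_0=36$ and $\Path(G)=44$. Deleting the $(-19)$--vertex of its graph leaves two strings. So no analytic structure on this link has $p_g>36$.
\end{example}

\subsection{Milnor fibres and superisolated singularities}
The next corollary is one of the two inequalities which make up the Casson Invariant Conjecture. It needs no complete intersection hypothesis.

\begin{cor}
Let $F$ be the Milnor fibre of a smoothing of a one-fibered Gorenstein singularity whose link $M$ is an integral homology sphere. Then $\lambda(M)\le\sigma(F)/8$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main0} with Durfee's formula $\sigma(F)=-8p_g-k_G^2-\#\mathcal V$; see \cite[\S2.1]{NS}.
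\end{proof}

\begin{example}
Consider the superisolated singularity of a quintic with cusps of types $(3,4)$ and $(2,7)$. It has $p_g=10$ and $\fs_0=8$ \cite{LMN}, so the summation in Theorem \ref{thm:main0} cannot be omitted. The theorem gives
\[
\sum_{h\ne0}\big(\fs_h(M)-p_g(X)_h\big)\ge2 .
\]

For the curve of degree $8$ with cusps of types $(6,7)$, $(2,9)$ and $(2,5)$, the sum $\sum_h\fs_h(M)=327$ is computed in \cite[\S5]{BoN}. Hence $p_g(Y)\le327$.

The two quartics in \cite[\S5]{BoN} show that both equality and strict inequality occur for superisolated singularities.
\end{example}

\begin{remark}\label{rem:open}
The Cartier condition enters most essentially in Lemma \ref{lem:wall}. There it ensures that the local conditions at the level $n$ have the form $u_i^nW_i$, and this controls the degree of $\theta$. Without it the local conditions can depend on $n$ in a more complicated way, and our degree estimate does not apply. We do not know whether $p_g(Y)\le\sum_h\fs_h(M)$ holds for every normal surface singularity with rational homology sphere link.
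\end{remark}

\begin{thebibliography}{NW05}

\bibitem[ACL]{ACL} D. Agostini, T. \"O. \c{C}elik and J. B. Little, \emph{On algebraic theta divisors and rational solutions of the KP equation}, arXiv:2112.03147.

\bibitem[BoN]{BoN} J. Bodn\'ar and A. N\'emethi, \emph{Seiberg--Witten invariant of the universal abelian cover of $S^3_{-p/q}(K)$}, arXiv:1505.03005.

\bibitem[BrN]{BrN} G. Braun and A. N\'emethi, \emph{Surgery formula for Seiberg--Witten invariants of negative definite plumbed 3-manifolds}, J. Reine Angew. Math. 638 (2010).

\bibitem[LNN]{LNN} T. L\'aszl\'o, J. Nagy and A. N\'emethi, \emph{Surgery formulae for the Seiberg--Witten invariant of plumbed 3-manifolds}, arXiv:1702.06692.

\bibitem[LMN]{LMN} I. Luengo-Velasco, A. Melle-Hern\'andez and A. N\'emethi, \emph{Links and analytic invariants of superisolated singularities}, J. Algebraic Geom. 14 (2005).

\bibitem[N05]{N05} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005).

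\bibitem[N07]{N07} A. N\'emethi, \emph{Graded roots and singularities}, in: Singularities in Geometry and Topology, World Scientific, 2007.

\bibitem[N08]{N08} A. N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem[N11]{N11} A. N\'emethi, \emph{The Seiberg--Witten invariants of negative definite plumbed 3-manifolds}, J. Eur. Math. Soc. 13 (2011).

\bibitem[N12]{N12} A. N\'emethi, \emph{The cohomology of line bundles of splice-quotient singularities}, Adv. Math. 229 (2012).

\bibitem[NN]{NN} A. N\'emethi and L. I. Nicolaescu, \emph{Seiberg--Witten invariants and surface singularities}, Geom. Topol. 6 (2002).

\bibitem[NO09]{NO09} A. N\'emethi and T. Okuma, \emph{On the Casson invariant conjecture of Neumann--Wahl}, J. Algebraic Geom. 18 (2009).

\bibitem[NO17]{NO17} A. N\'emethi and T. Okuma, \emph{Analytic singularities supported by a specific integral homology sphere link}, arXiv:1711.03384.

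\bibitem[NS]{NS} A. N\'emethi and B. Sigur{\dh}sson, \emph{The geometric genus of hypersurface singularities}, J. Eur. Math. Soc. 18 (2016).

\bibitem[Neu]{Neu} W. D. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981).

\bibitem[NW90]{NW90} W. D. Neumann and J. Wahl, \emph{Casson invariant of links of singularities}, Comment. Math. Helv. 65 (1990).

\bibitem[NW05]{NW05} W. D. Neumann and J. Wahl, \emph{Complex surface singularities with integral homology sphere links}, Geom. Topol. 9 (2005).

\bibitem[Ok]{Ok} T. Okuma, \emph{The geometric genus of splice-quotient singularities}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[SW]{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985).

\bibitem[Wi]{Wi} G. Wilson, \emph{Bispectral commutative ordinary differential operators}, J. Reine Angew. Math. 442 (1993).

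\end{thebibliography}

\end{document}
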